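\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathrm{Mult}(H_k)}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{H^{\infty}(\D)}

\begin{document}

\title[Two-point interpolation and spaces of Hardy type]{Two-point interpolation and complete Nevanlinna--Pick spaces of Hardy type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kojin showed that a reduced complex space $X$ carries an irreducible complete Nevanlinna--Pick space with multiplier algebra isometrically equal to $H^\infty(X)$ exactly when $X$ is the unit disk with a set of analytic capacity zero removed. We give a short proof of this theorem. The kernel is determined by applying one consequence of the Pythagorean theorem three times. Neither the McCullough--Quiggin theorem nor the Drury--Arveson space is needed, and the complete Nevanlinna--Pick property may be weakened to scalar interpolation at two points.
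\end{abstract}

\maketitle

\section{Introduction}

Since the work of Sarason \cite{Sar}, the Nevanlinna--Pick theorem has been read as a statement about the Hardy space $H^2$ on the unit disk $\D$. This reading combines two properties of $H^2$ as a reproducing kernel Hilbert space (RKHS). Positivity of a Pick matrix guarantees a contractive interpolating multiplier, and the multiplier algebra is $\HH$ with the supremum norm. The spaces having the matrix version of the first property are the complete Nevanlinna--Pick spaces. They are described by the McCullough--Quiggin theorem (see \cite[Chapter 7]{AMp}), on which Agler and McCarthy \cite{AM2000} built their embedding into the Drury--Arveson space.

Kojin \cite{Koj} says that an RKHS of holomorphic functions is {\bf of Hardy type} if it has both properties (see Definition \ref{def:Hardy}). Starting from the Agler--McCarthy embedding, he proved that $H^2$ is essentially the only example. Since the conclusion involves only one variable, two questions suggest themselves:
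\begin{itemize}
\item Can the kernel be found directly, without first embedding the space?
\item How much interpolation does the conclusion require?
\end{itemize}
We will see that a direct argument exists, and that it uses only scalar data at two points. Throughout, $X$ has more than one point, as in \cite{Koj}. Apart from its last sentence, the following is \cite[Theorem 1.1]{Koj}.

\begin{theorem}\label{thm:intro}
A reduced complex space $X$ carries an RKHS of Hardy type normalized at a given point $x_0$ if and only if there is a biholomorphic map $j:X\to\D\setminus E$, with $E$ relatively closed in $\D$, such that
\begin{itemize}
\item[(1)] $\D\setminus E$ is connected,
\item[(2)] $E$ has analytic capacity zero,
\item[(3)] $j(x_0)=0$.
\end{itemize}
There is then exactly one such space $H_k$. Its kernel is
\begin{equation}\label{eq:szego}
k(x,y)=\frac{1}{1-j(x)\overline{j(y)}}\qquad(x,y\in X),
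\end{equation}
and $f\mapsto f\circ j$ is a unitary operator from $H^2$ onto $H_k$. All of this remains true if the complete Nevanlinna--Pick property is replaced by the two-point Nevanlinna--Pick property.
\end{theorem}

We prove this as Theorem \ref{thm:main}. The other two theorems of \cite{Koj}, on spaces over arbitrary sets and on Carath\'eodory completeness, follow in a few lines each (Theorems \ref{thm:weak} and \ref{thm:complete}).

Before \cite{Koj}, balls and polydisks of dimension at least two had been ruled out in \cite[Proposition 8.83]{AMp} and \cite[Corollary 3.3]{Har2017}, the latter already under the two-point hypothesis. Hartz \cite{Har2015} had also characterized $H^2$ among complete Nevanlinna--Pick spaces by hyponormality of the multiplication operators. That paper, like \cite{Koj} and its sequel \cite{Koj2}, works inside the Drury--Arveson space.

\medskip
Our strategy is as follows. Formula \eqref{eq:szego} says that $F=1-1/k$ has rank one. Hartz \cite[Proposition 3.1]{Har2017} identified the normalized columns of $F$ as the unique solutions of a two-point extremal problem (see also \cite{GRS}). Kojin's idea is to play this uniqueness against the perturbation $u+\frac12v^2$ of an extremal multiplier $u$. We keep that idea. It requires the inequality $|u|^2+|v|^2\le1$, which in \cite{Koj} comes from the embedding into a ball.

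The new observation is that the extremal problem itself supplies this inequality, up to a harmless constant. The Pythagorean theorem gives uniqueness with a remainder term (Lemma \ref{lem:key}). We apply this estimate to the other columns of $F$ and exchange the two variables, using $F(x,y)=\overline{F(y,x)}$. In particular, we never need to know that $F$ is positive semidefinite.

Lemma \ref{lem:key} and Proposition \ref{prop:kernel} derive \eqref{eq:szego} in this way from the definitions alone. The rest is classical function theory, and the textbook facts involved are stated where they are used.

\section{Two-point Nevanlinna--Pick spaces}

Let $H_k$ be an RKHS on a set $X$, and write $k_y=k(\cdot,y)$. It is {\bf irreducible} if $k$ has no zeros and $k_x,k_y$ are linearly independent for $x\ne y$. It is {\bf normalized at $x_0$} if $k_{x_0}=1$. The algebra $\M$ consists of the functions $\phi$ with $\phi H_k\subset H_k$, normed by the operator norm of $M_\phi:f\mapsto\phi f$. A multiplier of norm at most $1$ is called contractive. In a normalized space, $\M\subset H_k$.

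\begin{definition}
We call $H_k$ a {\bf complete Nevanlinna--Pick space} if, for all $m,n\ge1$, all points $x_1,\dots,x_n\in X$ and all $m\times m$ matrices $W_1,\dots,W_n$ with
\[
\big[(I-W_aW_b^*)k(x_a,x_b)\big]_{a,b=1}^n\ge0,
\]
some contractive multiplier of $\C^m\otimes H_k$ takes the value $W_a$ at $x_a$ for every $a$. The {\bf two-point Nevanlinna--Pick property} is the case $m=1$, $n=2$ of this condition.
\end{definition}

Suppose that $H_k$ is irreducible and normalized at $x_0$. Put
\[
F(x,y):=1-\frac1{k(x,y)},\qquad F_y:=F(\cdot,y).
\]
Then $F(x,y)=\overline{F(y,x)}$, and $F$ vanishes when either variable is $x_0$. For $\lambda\ne x_0$ we have $k(\lambda,\lambda)-1=\|k_\lambda-1\|^2>0$, so $0<F(\lambda,\lambda)<1$.

The next lemma assumes no interpolation property. Its last assertion is the uniqueness statement in \cite[Proposition 3.1]{Har2017}.

\begin{lemma}\label{lem:key}
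Let $H_k$ be irreducible and normalized at $x_0$. Fix $\lambda\ne x_0$ and set
\[
r:=F(\lambda,\lambda)^{1/2},\qquad u:=\frac{F_\lambda}{r},\qquad
C_y:=\frac{k(\lambda,\lambda)k(y,y)}{|k(y,\lambda)|^2}.
\]
If $\psi$ is a contractive multiplier with $\psi(x_0)=0$, and $c:=\psi(\lambda)/r$, then
\begin{equation}\label{eq:key}
|\psi(y)-c\,u(y)|^2\le C_y\,(1-|c|^2)\qquad(y\in X).
\end{equation}
In particular, $\psi(\lambda)=r$ forces $\psi=u$.
\end{lemma}

\begin{proof}
The function $uk_\lambda=(k_\lambda-k_{x_0})/r$ lies in $H_k$, and the reproducing property gives
\[
\|uk_\lambda\|^2=\frac{k(\lambda,\lambda)-1}{r^2}=k(\lambda,\lambda),\qquad
\langle\psi k_\lambda,uk_\lambda\rangle=c\,k(\lambda,\lambda).
\]
By the Pythagorean theorem,
\[
\|(\psi-cu)k_\lambda\|^2=\|\psi k_\lambda\|^2-|c|^2k(\lambda,\lambda)\le(1-|c|^2)k(\lambda,\lambda).
\]
Now apply $|f(y)|^2\le k(y,y)\|f\|^2$ to $f=(\psi-cu)k_\lambda$.
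\end{proof}

\section{Identification with the Hardy space $H^2$}

In this section $X$ is merely a set, and we study the condition
\begin{equation}\label{eq:norm}
\|\phi\|_{\M}=\sup_{x\in X}|\phi(x)|\qquad(\phi\in\M).
\end{equation}
The following proposition is the heart of the paper.

\begin{proposition}\label{prop:kernel}
Let $H_k$ be irreducible and normalized at $x_0$. If $H_k$ has the two-point Nevanlinna--Pick property and satisfies \eqref{eq:norm}, then \eqref{eq:szego} holds for an injective multiplier $j:X\to\D$ with $j(x_0)=0$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:key} three times.

First, let $x\ne x_0$. All four entries of the Pick matrix of the data $x_0\mapsto0$, $x\mapsto F(x,x)^{1/2}$ equal $1$, so a contractive multiplier interpolates these data. By the lemma with $\lambda=x$, this multiplier is $F_x/F(x,x)^{1/2}$. Hence $F_x$ is a contractive multiplier. So is $F_{x_0}=0$.

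Second, fix $\lambda\ne x_0$ and $y\in X$, and let $r,u,C_y$ be as in the lemma. Since $u(x_0)=0$ and $u(\lambda)=r$, the multiplier
\[
v:=F_y-\overline{u(y)}\,u
\]
vanishes at $x_0$ and at $\lambda$. For $x\in X$, take $\psi=F_x$ in \eqref{eq:key}. Then $c=F(\lambda,x)/r=\overline{u(x)}$ and $\psi(y)-cu(y)=\overline{v(x)}$. Therefore
\[
|v(x)|^2\le C_y\,(1-|u(x)|^2)\qquad(x\in X).
\]

Third, the multiplier $\psi:=u+v^2/(2C_y)$ satisfies
\[
|\psi|\le|u|+\tfrac12(1-|u|^2)=1-\tfrac12(1-|u|)^2\le1,
\]
so it is contractive by \eqref{eq:norm}. As $\psi(x_0)=0$ and $\psi(\lambda)=r$, the lemma gives $\psi=u$, that is, $v=0$.

Since $y$ was arbitrary, $F(x,y)=u(x)\overline{u(y)}$ on $X\times X$. This is \eqref{eq:szego} with $j:=u$. Finally, $|j(x)|^2=F(x,x)<1$, and $j(x)=j(y)$ implies $k_x=k_y$, hence $x=y$.
\end{proof}

We need two further simple lemmas. The first isolates an obstruction that is also used in \cite{Koj}.

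\begin{lemma}\label{lem:point}
An irreducible RKHS satisfying \eqref{eq:norm} does not contain the indicator function $\chi$ of a point $p\in X$.
\end{lemma}

\begin{proof}
Otherwise $\chi f=f(p)\chi$ shows that $\chi$ is a multiplier, and it is contractive by \eqref{eq:norm}. Then $\|\chi k_p-k_p\|^2=\|\chi k_p\|^2-\|k_p\|^2\le0$. Thus $k_p$ vanishes off $p$, contrary to irreducibility.
\end{proof}

The second transports to $X$ two classical facts about $H^2$ (see \cite{AMp}).
\begin{itemize}
\item The bounded operators commuting with $M_z$ are exactly the $M_\Phi$ with $\Phi\in\HH$, and $\|M_\Phi\|=\|\Phi\|_\infty$.
\item $H^2$, whose kernel is $s(z,w)=(1-z\overline w)^{-1}$, is an irreducible complete Nevanlinna--Pick space. This is the matrix Nevanlinna--Pick theorem, and we need it only for existence statements.
\end{itemize}
A set $A\subset\D$ is a {\bf set of uniqueness} if no nonzero function in $H^2$ vanishes on $A$.

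\begin{lemma}\label{lem:transport}
Let $j:X\to\D$ be injective with $j(x_0)=0$, and define $k$ by \eqref{eq:szego}. Then $Uf:=f\circ j$ maps $H^2$ onto $H_k$. If $j(X)$ is a set of uniqueness, then $U$ is unitary, $H_k$ is an irreducible complete Nevanlinna--Pick space normalized at $x_0$, and
\[
\M=\{\Phi\circ j\mid\Phi\in\HH\},\qquad\|\Phi\circ j\|_{\M}=\|\Phi\|_\infty.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:szego}, $k_x\mapsto s_{j(x)}$ extends to an isometry $H_k\to H^2$, whose adjoint is $U$. So $U$ is onto, and it is unitary if $j(X)$ is a set of uniqueness. In that case $UM_\Phi U^*=M_{\Phi\circ j}$ for $\Phi\in\HH$, and likewise for matrices of such functions. This gives the equality of norms and carries the solutions of matrix Pick problems from $\D$ to $X$. Irreducibility and normalization are inherited from $s$. Finally, if $\phi\in\M$, then $U^*M_\phi U$ commutes with $U^*M_jU=M_z$. Hence it equals some $M_\Phi$, and $\phi=\Phi\circ j$.
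\end{proof}

Following \cite{Koj}, a normalized irreducible complete Nevanlinna--Pick space satisfying \eqref{eq:norm} is said to be of {\bf weak Hardy type}. A set $A\subset\D$ is {\bf dominating} if $\sup_A|\Phi|=\|\Phi\|_\infty$ for every $\Phi\in\HH$. We can now recover \cite[Theorem 3.9]{Koj}, which is the equivalence of (a) and (c) below. It will not be needed later.

\begin{theorem}\label{thm:weak}
For an RKHS $H_k$ on $X$ normalized at $x_0$, the following are equivalent:
\begin{itemize}
\item[(a)] $H_k$ is of weak Hardy type;
\item[(b)] $H_k$ is irreducible, has the two-point Nevanlinna--Pick property, and satisfies \eqref{eq:norm};
\item[(c)] \eqref{eq:szego} holds for a bijection $j$ of $X$ onto a dominating set $A\subset\D$ with $j(x_0)=0$.
\end{itemize}
In this case $j\in\M$, and $f\mapsto f\circ j$ is unitary from $H^2$ onto $H_k$.
\end{theorem}

\begin{proof}
Clearly (a) implies (b). Assume (b), take $j$ from Proposition \ref{prop:kernel}, and put $A=j(X)$. If a nonzero $f\in H^2$ vanished on $A$, we could write $f=z^mg$ with $g\in H^2$ and $g(0)\ne0$. Then $(g\circ j)/g(0)\in H_k$ would be the indicator function of $x_0$, contrary to Lemma \ref{lem:point}. So $A$ is a set of uniqueness. Lemma \ref{lem:transport} and \eqref{eq:norm} now give $\|\Phi\|_\infty=\sup_A|\Phi|$ for $\Phi\in\HH$, which proves (c).

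Assume (c). The Blaschke factor of a nonzero $H^2$ function is a nonzero bounded function with the same zeros, so the dominating set $A$ is a set of uniqueness. Lemma \ref{lem:transport} then yields (a) and the last assertion.
\end{proof}

\section{Characterization of the underlying complex space}

From now on $X$ is a reduced complex space. Thus $X$ is locally an analytic subset of an open set in some $\C^n$, and its holomorphic functions are locally restrictions of holomorphic functions of $n$ variables. The bounded ones form the algebra $H^\infty(X)$.

\begin{definition}[\cite{Koj}]\label{def:Hardy}
A space of weak Hardy type is of {\bf Hardy type} if it consists of holomorphic functions on $X$ and its multiplier algebra is $H^\infty(X)$.
\end{definition}

The two lemmas of this section are classical, and \cite{Koj} quotes their substance from \cite{GR,Gar,Tol}. We include short proofs for completeness.

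Recall that $\dim_xX$ is the least number of holomorphic functions near $x$ having $x$ as an isolated common zero. From the local theory we use only the Puiseux parametrization of a branch of a curve (see \cite[\S6.1]{Chi}), in this weak form: \emph{if $\dim_xX=1$, there is a nonconstant holomorphic map $g:\D\to X$ with $g(0)=x$.}

\begin{lemma}\label{lem:open}
If $X$ has no isolated point, then every injective holomorphic function $j:X\to\C$ is a biholomorphic map onto an open set.
\end{lemma}

\begin{proof}
Let $x\in X$. It is not isolated and is the only zero of $j-j(x)$, so $\dim_xX=1$. Take $g$ as above. Then $h:=j\circ g$ is nonconstant, hence open. For each open $W\ni x$, the set $j(W)$ contains the neighborhood $h(g^{-1}(W))$ of $j(x)$. So $j$ is open and $j^{-1}$ is continuous.

Since $h'\ne0$ on a punctured disk about $0$, on a punctured neighborhood of $j(x)$ the map $j^{-1}$ is locally $g$ composed with a holomorphic inverse of $h$. By Riemann's removable singularity theorem, applied to the coordinates in a chart at $x$, it is holomorphic at $j(x)$ too.
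\end{proof}

The {\bf analytic capacity} $\gamma(K)$ of a compact set $K\subset\C$ is the supremum of $|f'(\infty)|$ over the unit ball of $H^\infty(\C\setminus K)$, where $f'(\infty)=\lim_{z\to\infty}z(f(z)-f(\infty))$. For any set $E$, $\gamma(E)$ is the supremum of $\gamma(K)$ over compact $K\subset E$.

\begin{lemma}\label{lem:capacity}
Let $\Omega\subset\D$ be open and nonempty, and let $E=\D\setminus\Omega$. Then $\gamma(E)=0$ if and only if every $f\in H^\infty(\Omega)$ extends to some $\Phi\in\HH$. In this case $\Omega$ is connected and dense in $\D$.
\end{lemma}

\begin{proof}
Suppose that extensions exist. If $a\in\D\setminus\overline\Omega$, the extension $\Phi$ of $1/(z-a)$ satisfies $(z-a)\Phi=1$ on $\D$, which fails at $a$. So $\Omega$ is dense. The extension of the indicator function of a component of $\Omega$ is identically $1$, so $\Omega$ is connected. Now let $K\subset E$ be compact and $f\in H^\infty(\C\setminus K)$. By density, the extension of $f|_\Omega$ agrees with $f$ on $\D\setminus K$. Together they form a bounded entire function, so $f$ is constant and $\gamma(K)=0$.

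Conversely, let $\gamma(E)=0$. We use Vitushkin's localization. For bounded measurable $h$ of compact support, the Cauchy transform $\widehat h:=h*\frac1{\pi z}$ is bounded and continuous, satisfies $\overline\partial\widehat h=h$ as distributions, and has $\widehat h\,'(\infty)=\frac1\pi\int h\,dA$. Taking for $h$ the indicator functions of compact subsets of $E$, we see that $E$ has area zero. So $f\in H^\infty(\Omega)$ defines an element of $L^\infty(\D)$. For $\rho\in C_c^\infty(\D)$ put $h=f\,\overline\partial\rho$. The function $G:=\widehat h-\rho f$ is bounded and holomorphic off the compact set $E\cap\operatorname{supp}\rho$. Hence
\[
\int f\,\overline\partial\rho\,dA=\pi G'(\infty)=0.
\]
By Weyl's lemma, $f$ agrees almost everywhere with a holomorphic function on $\D$, which is the required bounded extension.
\end{proof}

We are ready to prove Theorem \ref{thm:intro}, in the following form.

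\begin{theorem}\label{thm:main}
For a reduced complex space $X$ and a point $x_0\in X$, the following are equivalent:
\begin{itemize}
\item[(a)] $X$ carries an RKHS of Hardy type normalized at $x_0$;
\item[(b)] $X$ carries an irreducible RKHS $H_k$, normalized at $x_0$, which has the two-point Nevanlinna--Pick property and satisfies $\M=H^\infty(X)$ isometrically;
\item[(c)] there are a relatively closed set $E\subset\D$, with $\D\setminus E$ connected and $\gamma(E)=0$, and a biholomorphic map $j:X\to\D\setminus E$ with $j(x_0)=0$.
\end{itemize}
In this case there is only one space as in {\rm(a)} or {\rm(b)}. For any $j$ as in {\rm(c)}, its kernel is \eqref{eq:szego}, and $f\mapsto f\circ j$ is a unitary operator from $H^2$ onto it.
\end{theorem}

\begin{proof}
Every space as in (a) is as in (b).

Let $H_k$ be as in (b). Proposition \ref{prop:kernel} gives \eqref{eq:szego} for an injective $j:X\to\D$ with $j(x_0)=0$, and $j\in\M$ is holomorphic. The indicator function of an isolated point would lie in $H^\infty(X)\subset H_k$, so Lemma \ref{lem:point} shows that $X$ has no such point. By Lemma \ref{lem:open}, $j$ is biholomorphic onto an open set $\Omega\subset\D$. In particular, $\Omega$ is a set of uniqueness. If $f\in H^\infty(\Omega)$, then $f\circ j$ is a multiplier, so $f$ extends to an element of $\HH$ by Lemma \ref{lem:transport}. Lemma \ref{lem:capacity} now gives (c) with $E=\D\setminus\Omega$.

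Let $j$ be as in (c), and define $k$ by \eqref{eq:szego}. By Lemma \ref{lem:transport}, $f\mapsto f\circ j$ is unitary from $H^2$ onto $H_k$, and $H_k$ is an irreducible complete Nevanlinna--Pick space of holomorphic functions, normalized at $x_0$. Its multipliers are the functions $\Phi\circ j$ with $\Phi\in\HH$, and their multiplier norms are $\|\Phi\|_\infty$. By Lemma \ref{lem:capacity}, these functions exhaust $H^\infty(X)$, and $\|\Phi\|_\infty=\sup_X|\Phi\circ j|$ by density. This proves (a).

It remains to prove uniqueness. We have seen that every space as in (b) has the kernel \eqref{eq:szego} for some map as in (c). Let $j_1,j_2$ be two such maps. By Lemma \ref{lem:capacity}, $j_2=\Phi\circ j_1$ for some $\Phi\in\HH$ with $\|\Phi\|_\infty\le1$ and $\Phi(0)=0$. The Schwarz lemma gives $|j_2|\le|j_1|$, and by symmetry $|j_2|=|j_1|$. Hence $\Phi$ is a rotation, and $j_1,j_2$ define the same kernel.
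\end{proof}

\begin{remark}
Interpolation entered Proposition \ref{prop:kernel} only to show that each $F_x$ is a contractive multiplier. If $H_k$ consists of holomorphic functions and $\M=H^\infty(X)$ isometrically, this just means $|1-1/k|\le1$. For such spaces, the two-point property in (b) can therefore be replaced by the pointwise inequality $\operatorname{Re}k\ge\frac12$.
\end{remark}

\section{The case of a Carath\'eodory complete space}

Let $p$ be the Poincar\'e distance on $\D$. The Carath\'eodory pseudo-distance $c_X(x,y)$ is the supremum of $p(f(x),f(y))$ over all holomorphic $f:X\to\D$. We close by deducing \cite[Theorem 1.2]{Koj}. The density argument is Kojin's, and the Schwarz--Pick lemma replaces his computation with the kernel.

\begin{theorem}\label{thm:complete}
If a reduced complex space $X$ carries an RKHS of Hardy type and $(X,c_X)$ is a complete metric space, then $X$ is biholomorphic to $\D$.
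\end{theorem}

\begin{proof}
Take $j$ from Theorem \ref{thm:main}. By Lemma \ref{lem:capacity} and the maximum principle, the holomorphic maps $X\to\D$ are exactly the maps $\Phi\circ j$ with $\Phi:\D\to\D$ holomorphic. The Schwarz--Pick lemma gives $c_X(x,y)=p(j(x),j(y))$. Thus $j(X)$ is complete, hence closed, in $(\D,p)$. It is also dense, so $j(X)=\D$.
\end{proof}

\end{document}
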